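\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Theta functions and nonlinear $(p,q)$-difference equations}
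\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q\ge2$ be multiplicatively independent integers. Let $\Theta$ be the
field of Puiseux series generated by the powers of $z$ and by the theta
functions of all abelian varieties, with their derivatives, evaluated at
polynomials. Suppose that $F(pz)=R(F(z))$, where $R$ is an endomorphism of
$\PP^N$ defined over $\Theta$, of any degree and in any dimension. We prove
that if the coordinates of $F$ satisfy algebraic $q$-difference equations, of
any order, then they belong to $\Theta$. This is a nonlinear analogue of the
conjecture of Loxton and van der Poorten, and it characterizes $\Theta$ by two
multiplication theorems. We also prove that every $(p,q)$-difference module
over $\Theta$ is constant. The linear case with elliptic coefficients and
relatively prime $p,q$ is due to de Shalit. The nonlinear case rests on
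Willis's theory of tidy subgroups and on the Jordan property of rationally
connected varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Two independent dilations}
Let $\KK=\bigcup_s\C((z^{1/s}))$. A positive rational number $\gamma$ acts on
$\KK$ by $z^r\mapsto\gamma^rz^r$. Fix multiplicatively independent integers
$p,q\ge2$ and put
\[
\sigma f(z)=f(pz),\qquad \tau f(z)=f(qz),\qquad
\Gamma=\langle\sigma,\tau\rangle\simeq\Z^2 .
\]
We identify $\Gamma$ with $p^\Z q^\Z$. A series $f$ is \emph{$q$-algebraic}
over a field if $f,\tau f,\tau^2f,\dots$ are algebraically dependent over it.
A \emph{$(p,q)$-difference module}, or \emph{$\Gamma$-module}, over a
$\Gamma$-stable field is a finite dimensional vector space with a semilinear
action $\gamma\mapsto\Phi_\gamma$ of $\Gamma$. It is \emph{constant} if in
some basis all the $\Phi_\gamma$ have complex entries.

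A series satisfying linear $p$- and $q$-difference equations over $\C(z)$ is
a rational function of some $z^{1/s}$ \cite{BB,SS}. This is the counterpart
for dilations of the conjecture of Loxton and van der Poorten on Mahler
functions, proved in \cite{AB}. Adamczewski, Dreyfus, Hardouin and Wibmer
\cite{ADHW} showed that only one of the two equations has to be linear.

\subsubsection{Elliptic coefficients}
De Shalit \cite{dS1} replaced $\C(z)$ by the field $K$ of functions elliptic
for some sublattice of a given lattice. For relatively prime $p$ and $q$ he
classified the $\Gamma$-modules over $K$. They need not be constant, and the
Laurent series satisfying two linear equations form the ring
$K[z^{\pm1},\zeta]$, where $\zeta$ is the Weierstrass zeta function. In
\cite{dS2} he extended \cite{ADHW} to this setting. He asked whether
multiplicative independence suffices, and proposed passing to abelian
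varieties.

\subsubsection{Nonlinear equations}
Elliptic functions can serve as coefficients because they themselves satisfy
$p$- and $q$-difference equations, which are not linear. The underlying
question is therefore which functions have two independent multiplication
theorems. When both are given by commuting rational maps of $\PP^1$ with
constant coefficients, the answer goes back to Julia, Fatou and Ritt
\cite{Ri1}. Dinh and Sibony \cite{DS} treated commuting endomorphisms of
$\PP^N_\C$ of multiplicatively independent degrees. For variable coefficients
the closest work is that of Medvedev, Nguyen and Scanlon \cite{MNS}. It is
directed at Mahler functions, and treats equations $\sigma f=R(f)$ in which
$R$ is a non-exceptional polynomial in one variable.

\subsection{The theta field and the main result}

\subsubsection{The set-up}
Let $V/\Lambda$ be a complex abelian variety. A \emph{theta function} is a
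meromorphic function $\theta\ne0$ on $V$ such that
$\theta(w+\lambda)/\theta(w)$ is the exponential of an affine function for
each $\lambda\in\Lambda$. By a \emph{polynomial in $z$} we mean a finite sum
$\sum v_jz^j$ with $j\in\Q_{\ge0}$.

\begin{defn}
The \emph{theta field} $\Theta\subset\KK$ is generated over $\C$ by the $z^r$,
$r\in\Q$, and by the series $(\partial^\alpha\theta)(P(z))$. Here $\theta$ is
an entire theta function of any abelian variety, $\partial^\alpha$ is a
partial derivative of any order $\ge0$, and $P$ is a $V$-valued polynomial in
$z$.
\end{defn}

The field $\Theta$ is $\Gamma$-stable. It contains every $\exp(cz^j)$ with
$j>0$, and the Weierstrass functions of every lattice.

\begin{defn}
A point $F\in\PP^N(\KK)$ \emph{solves a projective $p$-system} over a field
$k\subset\KK$ if
\[
\sigma F=(R_0(F):\dots:R_N(F)),
\]
where the $R_i$ are forms over $k$ of one degree $d\ge1$, with no common zero
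on the Zariski closure of $F$ over $k$.
\end{defn}

Every endomorphism of $\PP^N$ of positive degree is allowed. Linear equations
of all orders fall under the case $d=1$, and the equations $f(pz)=R(f(z))$
with $R\in k(Y)$ non-constant form the case $N=1$. The \emph{coordinates} of
$F$ are the ratios $F_i/F_l$, and they generate the field $k(F)$.

\subsubsection{An example}
The Weierstrass sigma function $\sigma_\Lambda$ satisfies
$\sigma_\Lambda(pz)=\psi_p(z)\sigma_\Lambda(z)^{p^2}$ with $\psi_p$ elliptic,
and a similar equation for $q$. Thus first order nonlinear equations over $K$
already lead out of $K(z,\zeta)$. They also produce $\exp(z^3)$, and
$\wp(z^2,\Lambda')$ for an unrelated lattice $\Lambda'$.

\subsubsection{The Main Theorem}

\begin{thm}[Main Theorem]\label{main}
Let $F\in\PP^N(\KK)$ solve a projective $p$-system over $\Theta$. If its
coordinates are $q$-algebraic over $\Theta$, then $F\in\PP^N(\Theta)$.
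\end{thm}

Nothing is assumed about the shape or the order of the $q$-equations. Since
coefficients and solutions lie in the same field, the theorem can be iterated.
Starting from $\C$, the iteration produces exactly $\Theta$ (Theorem
\ref{char}). The linear input is the following.

\begin{thm}[Structure Theorem]\label{structure}
Every $(p,q)$-difference module over $\Theta$ is constant.
\end{thm}

The proof also gives de Shalit's ring $K[z^{\pm1},\zeta]$ without the
coprimality assumption (Remark \ref{ring}). We do not settle the case where
\emph{both} equations are arbitrary algebraic equations; see Problem
\ref{prob}.

\subsection{Contents of the paper}

\subsubsection{The linear theory}
Section \ref{s2} builds $\Theta$ from an abelian variety by adjoining one
variable at a time. Section \ref{s3} proves a periodicity theorem that applies
to every step, and section \ref{s4} deduces Theorem \ref{structure}. The plan
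of passing from periodicity to an invariant vector bundle is de Shalit's. In
place of coprimality we use that for every prime $\ell$ some $\gamma\ne1$ in
$\Gamma$ is an $\ell$-adic unit. Section \ref{s5} proves the Main Theorem for
$d=1$, dividing into simple and solvable Galois groups as in \cite{ADHW}.

\subsubsection{The nonlinear theory}
For $d\ge2$, treated in section \ref{s6}, $\sigma$ acts on a projective
variety by a polarized endomorphism, while $\tau$ acts only by a
correspondence. Willis's theory \cite{Wi} turns this correspondence into
$\sigma$-stable Galois coverings of unbounded degree. Its relevance to
difference fields, for one operator, was pointed out by Chatzidakis and
Hrushovski \cite{CH}. Birational geometry then extracts from these coverings
an abelian variety or a unit, and either one leads back to $\Theta$. Section
\ref{s7} draws the consequences.

\section{The theta field}\label{s2}

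\subsection{Preliminaries}
All fields are subfields of the algebraically closed field $\KK$, unless said
otherwise. A field $E$ is \emph{$\gamma$-stable} if $\gamma E\subset E$. We
write $G_\Q=G\otimes\Q$ for an abelian group $G$. A vector is
\emph{$\Gamma$-finite} if its orbit spans a finite dimensional $\C$-space. Let
$\EE\subset\Theta^\times$ be the group of all $z^re^{Q}$, with $Q$ a
polynomial in $z$.

\begin{lem}\label{elem}
Let $1\ne\gamma\in\Gamma$.

(i) The eigenvectors of $\gamma$ in $\KK$ are the monomials, and
$\KK^\gamma=\C$. A $\Gamma$-finite series is a finite sum of monomials.

(ii) The $\Q$-space $\KK^\times/\EE$ has no finite dimensional
$\gamma$-stable subspace other than $0$. An eigenvector of $\gamma$ in
$\KK^\times_\Q$ with eigenvalue $\gamma^j$, $j>0$, is the class of some
$\exp(cz^j)$.

(iii) Let $k\subset L$ be algebraically closed and $\Gamma$-stable, with
$L/k$ of transcendence degree $n$. Every eigenspace of $\gamma$ in the
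$\Q$-space $L^\times/k^\times$ has dimension at most $n$.
\end{lem}

\begin{proof}
For (i) and (ii) compare coefficients, after writing an element of
$\KK^\times$ as $cz^re^h$ with $h$ of positive order. For (iii), let the $u_i$
be independent vectors of the eigenspace. Taking residues along divisors shows
that the forms $du_i/u_i\in\Omega_{L/k}$ are linearly independent over $\C$.
They have a common eigenvalue, so a shortest linear relation over $L$ would
have its coefficients in $L^\gamma=\C$, up to a common factor. Hence they are
independent over $L$.
\end{proof}

\subsection{Frames}
A \emph{frame} consists of a finite set $J\subset\Q_{>0}$ of \emph{weights},
abelian varieties $A_j=V_j/\Lambda_j$ for $j\in J$, and vectors $v_j\in V_j$
such that $\C v_j$ is Zariski dense in $A_j$. Put $A=V/\Lambda=\prod A_j$ and
$P(z)=\sum v_jz^j$. By the Bloch--Ochiai theorem the Zariski closure of the
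curve $P$ is a translate of an abelian subvariety. Its Lie algebra contains
every $v_j$, so it is all of $A$.

Consider the following meromorphic functions on $V$, each relative to some
lattice $m\Lambda$: the field $K_A$ of periodic functions, the group $\TT_A$
of theta functions, and the space $\Xi_A$ of functions $\xi$ for which every
$\xi(w+\lambda)-\xi(w)$ is constant. All of them can be restricted to
$w=P(z)$, and this embeds $K_A$ in $\KK$. Let $\Theta_A$ be generated by these
restrictions and the $z^r$.

We use the following classical facts. The periods identify $\Xi_A/K_A$ with
$\Hom(\Lambda,\C)$, and this space is spanned by linear forms and logarithmic
derivatives of theta functions. Every periodic divisor is the divisor of a
theta function. A theta function without zeros and poles is the exponential of
a polynomial.

\begin{lem}
The field $\Theta$ is the directed union of the $\Theta_A$.
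\end{lem}

\begin{proof}
The facts just recalled give $\Theta_A\subset\Theta$. Two frames are dominated
by a third one, formed by the Zariski closures of the lines $\C(v_j,v_j')$ in
$A_j\times A_j'$.

Consider a generator $(\partial^\alpha\theta)(b+\sum_{j>0}v_jz^j)$. Let $A_j$
be the Zariski closure of $\C v_j$ and let $\iota(w)=b+\sum w_j$. Write
$\theta=\varphi\theta_0$, where the abelian function $\varphi$ is a local
equation of $\dv\theta$ at $b$. Then $\partial^\alpha\theta/\theta_0$ is a
polynomial in $\varphi$, the $\partial_i\theta_0/\theta_0$ and their
derivatives. These are holomorphic at $b$ and pull back under $\iota$ to
$\Xi_A$, while $\theta_0\circ\iota\in\TT_A$.
\end{proof}

The frames with $J\subset s^{-1}\Z$ together generate a $\Gamma$-stable field.
A module, a cocycle or a finite extension over $\Theta$ is defined over one of
these fields. Our assertions will follow from the same assertions for
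$(p^s,q^s)$. So when working in a frame \emph{we assume that $p^j,q^j\in\Z$
for all $j\in J$.} Let $\gamma\in\Gamma$ act on $V_j$ by $\gamma^j$. Then
$P(\gamma z)=\gamma P(z)$, and $\Gamma$ acts on $K_A$, $\TT_A$ and $\Xi_A$
compatibly with restriction. A vector \emph{has weight $j$} if every $\gamma$
multiplies it by $\gamma^j$.

\begin{lem}\label{weights}
The group $\TT_A/K_A^\times$ is a $\Q$-vector space. Both it and $\Xi_A/K_A$
are spanned by vectors of positive weights.
\end{lem}

\begin{proof}
This is clear for $\Xi_A/K_A$. Write
$\theta(w+\lambda)=\theta(w)\exp(\ell(w,\lambda)+c_\lambda)$ with $\ell$
bilinear. The image of $\theta\mapsto\ell$ is divisible, as $\theta(w/m)$
shows, and has weights $j+j'$. The kernel in $\TT_A/K_A^\times$ is
$\varinjlim\Hom(m\Lambda,\C^\times)=\Hom(\Lambda,\C^\times)_\Q$ and has
weights $j$. The involution $w\mapsto-w$ acts by $+1$ on the image and by $-1$
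on the kernel, so it splits the extension.
\end{proof}

\subsection{Towers}
We consider four kinds of extensions $K/k$, called \emph{steps}.
\begin{itemize}
\item[(A)] $k=\C$ and $K=K_A$. The \emph{levels} of $K$ are the function
fields of the $V/m\Lambda$. We let $\Pl$ be the set of places of $K$ above the
prime divisors of $A$.
\item[(M)] $K=k(\XX)$, where $\XX=k^\times\XX_0$ and $\XX_0\subset\TT_A$ is
the preimage of a $\Q$-line of weight $j$. The elements of
$\XX_0\setminus K_A$ are required to be transcendental over $k$, so
$\XX/k^\times\simeq\Q$. The levels are the fields $k(x)$ with
$x\in\XX\setminus k$. The set $\Pl$ consists of the places above the closed
points of $\mathbb G_{m,k}$.
\item[(U)] $K=k(x)$, where $x\in\Xi_A$ has weight $j$ modulo $K_A$, is
transcendental over $k$, and does not lie in $k+\C z^j$. Here $\Pl$ is the set
of closed points of $\mathbb A^1_k$.
\item[(Z)] $K=k(x)$ with $x=z^j$, $j=1/s$. Here $\Pl$ is the set of closed
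points of $\mathbb G_{m,k}$.
\end{itemize}
In the last two cases $K$ is its own only level. In all cases $\Gamma$ acts on
$\Pl$, and the places in $\Pl$ are discrete and unramified over every level. A
\emph{tower} consists of a step (A), then finitely many steps (M), then
finitely many steps (U), and finally one step (Z).

\begin{lem}\label{tower}
(i) A field of a tower, other than the last, has no non-trivial finite
$\sigma$-stable extension and contains no non-constant monomial. In particular
$z$ is transcendental over it. A finite $\sigma$-stable extension of the last
field $k(z^{1/s})$ lies in some $k(z^{1/s'})$.

(ii) In steps (U) and (Z), $\Gamma$ acts freely on $\Pl$.

(iii) Every finite subset of $\Theta_A$ lies in a tower.
\end{lem}

\begin{proof}
We prove (i) and (ii) for a step $K/k$, assuming (i) for $k$. Suppose that
$\gamma\ne1$ fixes the place given by $x^n+c_1x^{n-1}+\dots+c_n$. In case (U)
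the element $x+c_1/n$ has eigenvalue $\gamma^j$, so $x\in k+\C z^j$. In case
(Z) the element $c_n\in k^\times$ has eigenvalue $\gamma^{nj}\neq1$. Both are
excluded, which gives (ii).

Next, a set $S=\sigma S\subset\Pl$ which is the full preimage of a finite set
of places of some level is empty. For (U) and (Z) this follows from (ii). For
(A) and (M), $S$ gives a divisor on $V/m\Lambda$ or on $\mathbb G_m$ which is
its own preimage under $\sigma$. It is therefore invariant under translation
by the $p$-power torsion, which is Zariski dense.

It follows that an eigenvector of $\sigma$ in $K$ is a unit at every
$v\in\Pl$. In cases (A) and (U) it lies in $k$. In case (M) it lies in $\XX$,
hence in $k$, because $j\ne0$. So it is constant.

It also follows that a finite $\sigma$-stable extension $K'/K$, for which
necessarily $\sigma K'=K'$, is unramified at $\Pl$. The coverings of $A$,
$\mathbb G_m$ and $\mathbb A^1$ unramified in codimension one are known, and
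we get $K'\subset K\bar k$, after increasing $s$ in case (Z). Then
$K'=K\cdot(K'\cap\bar k)$, and $K'\cap\bar k=k$ by the hypothesis on $k$.

For (iii), Lemma \ref{weights} shows that it is enough to adjoin to $K_A$
finitely many groups $\XX_0$, finitely many $x\in\Xi_A$ having a weight, and
$z^{1/s}$. Each of these elements generates a $\sigma$-stable extension. If it
is algebraic over the field $k$ built so far, it lies in $k$ and may be
skipped. An $x\in k+\C z^j$ may be skipped too, as the last step recovers it.
\end{proof}

\begin{cor}\label{nofinite}
No non-trivial finite extension of $\Theta$ is stable under a power $\sigma^m$,
$m\geq 1$. Hence $\Theta$ is algebraically closed in each of its finitely
generated $\sigma$-stable extensions.
\end{cor}

\section{A periodicity theorem}\label{s3}

\subsection{Classes of places}
Fix a step $K/k$, and let $\Af$ be the ring of finite ad\`eles of $\Q$. We
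define a group $\NN$ of $k$-automorphisms of $K$. In case (A),
$\NN=\Lambda\otimes\Af$ acts on each level through translations by torsion
points. In case (M), $\NN=\Hom(\XX/k^\times,\mu_\infty)\simeq\Af$ multiplies
the elements of $\XX$ by roots of unity. In cases (U) and (Z), $\NN=0$. The
levels are fixed fields of compact open subgroups of $\NN$. Conjugation by
$\gamma$ is multiplication by $\gamma^{-j}$ on $\Lambda_j\otimes\Af$,
respectively on $\Af$.

A \emph{class} is an $\NN$-orbit in $\Pl$. A subset of $\Pl$ is
\emph{bounded} if it lies above finitely many places of some level.

\begin{lem}\label{classes}
Suppose that a class is fixed by some $\gamma\ne1$. Then it is fixed by
$\Gamma$. It can be identified with $\Af$ or $\Af^2$ in such a way that $\NN$
acts by translations and every $\gamma\in\Gamma$ acts by $\gamma^{-j}$, for
some $j>0$.
\end{lem}

\begin{proof}
By Lemma \ref{tower}(ii) only two cases occur.

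(A) A class is a prime divisor $D\subset A$ up to torsion translation. Write
$\gamma=\alpha/\beta$, with $\alpha,\beta$ in the monoid generated by $p$ and
$q$. Then $\alpha^m(D)$ is a torsion translate of $\beta^m(D)$ for all $m$.
Let $B$ be the identity component of the stabilizer of $D$. Its Lie algebra is
$\gamma$-stable, hence graded by the weights, hence $\Gamma$-stable.

Work on $A/B$, of dimension $g$, where $D$ is ample with finite stabilizer.
The pull-back of $\alpha^m(D)$ under $\alpha^m$ is the sum of the distinct
translates of $D$ by $\ker\alpha^m$. So the self-intersection number of
$\alpha^m(D)$ is $(\deg\alpha)^{m(g-1)}$, up to a factor bounded away from $0$
and $\infty$. The same holds for $\beta$, and $\deg\alpha\ne\deg\beta$. Thus
$g=1$, and $D$ is a torsion point. The class therefore contains the order of
vanishing along the hyperplane $\operatorname{Lie}B$. This place is fixed by
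$\Gamma$, and its stabilizer in $\NN$ is
$(\Lambda\cap\operatorname{Lie}B)\otimes\Af$.

(M) Reduction at a place gives a retraction
$\rho:\XX_\Q\to\bar k^\times_\Q$. Its finite orbit under $\Gal(\bar k/k)$
depends only on the class, so $\rho$ commutes with a power of $\gamma$. By
Lemma \ref{elem}(ii), $x/\rho(x)$ is the class of some $\exp(cz^j)$, where
$x\in\XX\setminus k$. Each $\exp(rcz^j)$, $r\in\Q$, generates a finite
$\sigma$-stable extension of $K$, so lies in $K$. As $K\cap\bar k=k$, we get
$\XX=k^\times\exp(\Q cz^j)$. The class contains the place where all the
$\exp(rcz^j)$ take the value $1$. This place is fixed by $\Gamma$ and has
trivial stabilizer in $\NN$.
\end{proof}

\subsection{Invariant periodic sections}
Let $(X_v,o_v)$, $v\in\Pl$, be pointed sets. Suppose that $\NN$ and $\Gamma$
act on their disjoint union, by bijections $n:X_v\to X_{nv}$ and
$\Phi_\gamma:X_v\to X_{\gamma v}$, and that $no_v=o_{nv}$. Assume for each
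$\gamma$ that:
\begin{itemize}
\item[(a)] $\Phi_\gamma o_v=o_{\gamma v}$ for $v$ outside a bounded set;
\item[(b)] $\Phi_\gamma\circ n=(\gamma n\gamma^{-1})\circ\Phi_\gamma$ for $n$
in an open subgroup of $\NN$.
\end{itemize}

\begin{thm}\label{period}
There is a $\Gamma$-invariant section $v\mapsto s_v\in X_v$ which is also
invariant under an open subgroup of $\NN$, and equals $o_v$ outside a bounded
set.
\end{thm}

We first fix some notation, to be used again in section \ref{s4}. Let
$\ell_1,\dots,\ell_h$ be the primes dividing $pq$. Since $\Gamma$ has rank 2,
it contains an $\ell_i$-adic unit $\gamma_i\ne1$. Put $\gamma_0=\sigma$. There
are arbitrarily small compact open subgroups
\begin{equation}\label{U}
U=U_0\times U_1\times\dots\times U_h\subset\NN,\qquad
\gamma_iU_i\gamma_i^{-1}=U_i,
\end{equation}
where $U_i$ is the $\ell_i$-part of $U$ and $U_0$ is the part prime to $pq$.
We take $U$ so small that (b) holds on $U$ for all the $\gamma_i$. Then (b)
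holds on $U_i$ for \emph{every} power of $\gamma_i$.

\begin{proof}
Let $S$ be a bounded set outside which $\Phi_\sigma^{\pm1}$ and
$\Phi_\tau^{\pm1}$ preserve the base points. On the $\Gamma$-orbits of classes
that miss $S$, put $s=o$. Finitely many orbits remain, and we treat them one
at a time.

Identify a free orbit with $\Z^2$. The classes that meet $S$ lie in a square.
Put $s_v=\Phi_\gamma^{-1}o_{\gamma v}$, for any $\gamma$ taking the class of
$v$ out of the square. The complement of a square in $\Z^2$ is connected, so
this does not depend on $\gamma$, and $s$ is $\Gamma$-invariant. Outside the
square $s=o$. On each of the finitely many classes inside it one $\gamma$
serves for all $v$, so (a) and (b) give the other two properties.

Otherwise the orbit is a single class $\Af^e$ as in Lemma \ref{classes}.
Choose $B=m^{-1}\widehat\Z^e$ containing its intersection with $S$ and stable
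under $U$. The complement of $B$ is mapped into itself by $\sigma$ and $\tau$.
Call $v$ \emph{generic} if its components at $\ell_1,\dots,\ell_h$ are all
non-zero. For generic $v$ and any $\gamma\ne1$, the set $\gamma^\Z v$ is not
contained in $B$. Put $s_v=\Phi_\gamma^{-1}o_{\gamma v}$, for any $\gamma$
with $\gamma v\notin B$. Two such $\gamma$ become equal after multiplication
by non-negative powers of $\sigma$ and $\tau$. So $s$ is well defined and
$\Gamma$-invariant on the generic points.

Let $n\in U_i$, with $v$ and $nv$ generic. We may compute both $s_v$ and
$s_{nv}$ with the same power of $\gamma_i$, and (b) gives $s_{nv}=ns_v$.
Changing one component at a time, we get the same for all $n\in U$.

For an arbitrary $v$ put $s_v=n^{-1}s_{nv}$, where $n\in U$ and $nv$ is
generic. This is a well defined $U$-invariant section, equal to $o$ outside
$B$. It is $\Gamma$-invariant by (b), because $n$ can be taken arbitrarily
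small.
\end{proof}

\subsection{Multiplicative cocycles}
Let $\Div$ be the group of functions $\Pl\to\Z$ with bounded support that are
invariant under an open subgroup of $\NN$. For every finite dimensional
representation $W$ of $\Gamma$ over $\Q$,
\begin{equation}\label{H1}
H^1(\Gamma,W\otimes\Div)=0 .
\end{equation}
Indeed, given a cocycle $c$, apply Theorem \ref{period} to $X_v=W$ and
$\Phi_\gamma w=\gamma w+c_\gamma(\gamma v)$. The resulting section satisfies
$c_\gamma=s-\gamma s$.

\begin{cor}\label{mult}
(i) Let $k$ be a field of a tower, other than the last. If
$c_\sigma,c_\tau\in k^\times$ and
$\sigma(c_\tau)c_\sigma=\kappa\,\tau(c_\sigma)c_\tau$ with $\kappa\in\C$, then
$\kappa$ is a root of unity.

(ii) The space $(\KK^\times/\Theta^\times)_\Q$ has no finite dimensional
$\Gamma$-stable subspace other than $0$.
\end{cor}

\begin{proof}
Let $\TT\subset\TT_A$ be generated by $K_A^\times$ and the groups $\XX_0$ used
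in the tower. By the transcendence conditions it embeds in $\KK^\times$. The
subgroups generated by $\TT$, $z^{1/s}$ and the successive fields filter the
multiplicative group of the last field. The bottom term is
$\TT\times z^{\Z/s}$, and the successive quotients are the groups $\Div$ of
the steps after (A). There is a similar filtration of $k^\times$, without
$z$.

(i) The pair $(c_\sigma,c_\tau)$ defines a cocycle in $k^\times/\C^\times$.
We claim that $H^1(\Gamma,(k^\times/\C^\times)_\Q)=0$. The groups $\Div$
contribute nothing by \eqref{H1}, and $\TT/K_A^\times$ contributes nothing
since its weights are positive. Finally $K_A^\times/\C^\times$ is the kernel
of a map from the group $\Div$ of step (A) onto a quotient of
$\TT_A/K_A^\times$, which has no invariants. This proves the claim. So
$c_\gamma^e\in\C^\times\gamma(g)/g$ for some $e\ge1$ and $g\in k^\times$, and
$\kappa^e=1$.

(ii) Let $Y$ be such a subspace, and lift it linearly by
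$\lambda:Y\to\KK^\times_\Q$. The cocycle
$\gamma\lambda\gamma^{-1}-\lambda$ has values in $Y^*\otimes K^\times$, where
$K$ is the last field of some tower. By \eqref{H1} we can modify $\lambda$,
step by step, until the values lie in $Y^*\otimes(\TT\times z^{\Z/s})$. Take
divisors on $A$ and apply \eqref{H1} once more. After modifying $\lambda$ by
theta functions, the values lie in $Y^*\otimes\EE$. Now the image of
$\lambda$ in $\KK^\times/\EE$ is $\Gamma$-stable, so it vanishes by Lemma
\ref{elem}(ii). Hence $Y=0$.
\end{proof}

\section{$(p,q)$-difference modules over the theta field}\label{s4}

Let $M=K^r$ be a $\Gamma$-module over the top field of a step $K/k$, and let
$\NN$ act on it coordinatewise. Let $X_v$ be the set of lattices in $M$ over
the valuation ring $O_v$, with $o_v=O_v^r$. The matrix of $\Phi_\gamma$ is
defined at some level, so (a) and (b) hold. Theorem \ref{period} gives a
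$\Gamma$-invariant family of lattices $s_v$. By unramified Galois descent it
is defined at every sufficiently high level.

\subsection{The one-dimensional steps}

\begin{prop}\label{descent}
In steps (M), (U) and (Z), the module $M$ is spanned over $K$ by a
$\Gamma$-module over $k$.
\end{prop}

\begin{proof}
\emph{Steps (U) and (Z).} We need an invariant lattice at $x=\infty$, and in
case (Z) also at $x=0$. Let $t=x^{\mp1}$ be the local parameter, so that
$\gamma t\equiv\gamma^{\mp j}t\bmod t^2$. On a $\Gamma$-module of rank one
over $k((t))$, $\Phi_\gamma$ is given by a series
$c_\gamma t^{m(\gamma)}+\cdots$. The commutation of $\Phi_\sigma$ and
$\Phi_\tau$ gives
\[
\sigma(c_\tau)c_\sigma\,p^{\mp jm(\tau)}=\tau(c_\sigma)c_\tau\,q^{\mp jm(\sigma)} .
\]
By Corollary \ref{mult}(i) and multiplicative independence, $m=0$.

A module for one isometric automorphism of a complete valued field has a
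unique slope filtration, and has an invariant lattice if its only slope is
$0$ \cite[\S14.4]{Ke}. The slope filtration of $M\otimes k((t))$ for
$\Phi_\sigma$ is $\Gamma$-stable. The computation above, applied to the
determinants of its graded pieces, shows that all the slopes vanish. So the
operators $\Phi_\sigma^a$, $a\in\Z$, are uniformly bounded. The same is true
for $\Phi_\tau$, and hence for all of $\Gamma$. The sum of the
$\Gamma$-translates of a lattice is then an invariant lattice.

We now have a $\Gamma$-equivariant vector bundle $\VV$ on $\PP^1_k$ with
generic fibre $M$. For large $n$ the space $H^0(\VV(n\infty))$ spans $M$.

\emph{Step (M).} Let $\omega:K^\times\to\Q$ be the valuation at $0$ or at
$\infty$, so that $\omega(\gamma f)=\gamma^j\omega(f)$. By a \emph{norm} we
mean an ultrametric function $\nu:M\setminus0\to\mathbb R$ satisfying
$\nu(fy)=\omega(f)+\nu(y)$, at bounded distance from
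$\nu_0(y)=\min_i\omega(y_i)$. The norms form a complete metric space for the
supremum distance. The group $\Gamma$ acts on it by
$\gamma\nu=\gamma^j\,\nu\circ\Phi_\gamma^{-1}$, and $\gamma$ multiplies
distances by $\gamma^j$. So each $\gamma\ne1$ has a unique fixed point, and by
commutativity it is the same norm $\nu$ for all $\gamma$.

Take $U$ as in \eqref{U}. The norms fixed by $U_i$ form a closed set, which
contains $\nu_0$ and is stable under $\gamma_i^{\pm1}$. This set therefore
contains $\nu$. Hence $\nu$ is fixed by $U$, and so by $\Gal(K/k(x))$ for some
level $k(x)$. The decomposition of $M$ into eigenspaces of this Galois group
is orthogonal for $\nu$, because the projections are given by averaging. The
restriction of $\nu$ to $k(x)^r$ has an orthogonal basis $e_i$, as $\omega$ is
discrete on $k(x)$. It follows that the $e_i$ are orthogonal over $K$.

The values of $\nu$ thus form a finite subset of $\mathbb R/\Q$. This subset
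is stable under multiplication by $p^j$, so it is $\{0\}$. After raising the
level we may rescale the $e_i$ so that $\nu(e_i)=0$, and they span a lattice
at $\omega$.

Together with the $s_v$, the two lattices so obtained define a vector bundle
$\VV$ on $\PP^1_k$. The operators $\Phi_\sigma$ and $\Phi_\tau$ identify it
with its pull-backs under semilinear maps of degrees $p^j$ and $q^j$. Its
splitting type is invariant under multiplication by $p^j$, so $\VV$ is
trivial, and $H^0(\VV)$ is the required module.
\end{proof}

\subsection{Vector bundles on abelian varieties}

\begin{prop}\label{abelian}
In step (A), $M\otimes\Theta$ is obtained by base change from a
$\Gamma$-module over some $\C(z^{1/s})$.
\end{prop}

\begin{proof}
Replace $\Lambda$ by $m\Lambda$. The $s_v$ define a reflexive sheaf $\VV$ on
$A$, with $\sigma^*\VV\simeq\VV\simeq\tau^*\VV$. It is isomorphic to its
translates by the Zariski dense group $\bigcup_n\ker\sigma^n$, so it is
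locally free. The translations that preserve its isomorphism class form a
constructible subgroup, hence a closed one. So $\VV$ is homogeneous.

By Matsushima and Morimoto \cite{Ma,Mo}, a homogeneous vector bundle comes
from a representation of $\Lambda$. Thus $\VV=\bigoplus\mathcal L_i\otimes
\VV_i$, where $\mathcal L_i\in\operatorname{Pic}^0A$ and the $\VV_i$ come from
unipotent representations. The $\mathcal L_i$ are permuted by $\sigma^*$, so
they are torsion. After raising the level, $\VV$ comes from a unipotent
representation $\rho$.

Now $M$ is the space of meromorphic $y:V\to\C^r$ with
$y(w+\lambda)=\rho(\lambda)y(w)$ for $\lambda$ in some $m\Lambda$. For
$\gamma=\sigma,\tau$ we have $\Phi_\gamma y(w)=T_\gamma(w)y(\gamma w)$, where
$T_\gamma^{\pm1}$ are entire and
\[
T_\gamma(w+\lambda)=\rho(\lambda)T_\gamma(w)\rho(\gamma\lambda)^{-1}.
\]
So $T_\gamma^{\pm1}$ have polynomial growth, and are polynomials. Let
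$\lambda_a$ be a basis of $\Lambda$, and let $\xi_a\in\Xi_A$ have the dual
periods. The columns of $\exp(\sum\xi_a\log\rho(\lambda_a))$ form a basis of
$M$. Hence $y\mapsto y(P(z))$ identifies $M\otimes\Theta$ with $\Theta^r$, on
which $\Phi_\gamma$ has the matrix $T_\gamma(P(z))$.
\end{proof}

\subsection{Proof of the Structure Theorem}
A $\Gamma$-module $M$ over $\Theta$ is defined over a tower. Descend along the
tower by Proposition \ref{descent}, apply Proposition \ref{abelian}, and apply
Proposition \ref{descent} again to $\C(z^{1/s})/\C$. We find that $M$ is
spanned by $\Gamma$-finite vectors. This conclusion is unaffected by the
passage to a subgroup of finite index, so we return to the original $\Gamma$.

The $\Gamma$-finite vectors are sums of generalized eigenvectors.
Multiplication by $z^r$ twists their characters by $\gamma\mapsto\gamma^r$. So
$M$ is spanned by a finite dimensional $\Gamma$-stable $\C$-space $M_0$, no
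two of whose characters differ by such a twist with $r\ne0$.

Suppose that $\Theta\otimes M_0\to M$ has a kernel. Choose a triangular basis
of $M_0$. The kernel meets one member of the resulting flag in a line. The
generator $y$ of this line whose last non-zero coordinate is $1$ is an
eigenvector, for one of the characters of $M_0$. Expanding $y$ in powers of
$z$ shows that $y\in M_0$, which is absurd. So $M=\Theta\otimes M_0$. \qed

\begin{cor}\label{linlin}
If the $\Gamma$-orbit of $f\in\KK$ spans a finite dimensional $\Theta$-space,
then $f\in\Theta$.
\end{cor}

\begin{proof}
The span has a basis of $\Gamma$-finite series, and Lemma \ref{elem}(i)
applies.
\end{proof}

\begin{rem}\label{ring}
Let $A$ be an elliptic curve, $P(z)=z$, and let $M\subset\C((z))$ be a
$\Gamma$-module over $K=K_A$. The proof of Proposition \ref{abelian} embeds
$M$ in $K[z,\zeta]^r$. The submodule $\C[z]^r$ is $\Gamma$-stable, and the
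invariant lattice at $\infty$ shows that it consists of $\Gamma$-finite
vectors. Their images under $M\otimes\Theta\to\KK$ are finite sums of
monomials. Hence $M\subset K[z^{\pm1},\zeta]$. This is the last theorem of
\cite{dS1}, now for all multiplicatively independent $p$ and $q$.
\end{rem}

\section{Proof of the main theorem in degree one}\label{s5}

The series that are $q$-algebraic over $\Theta$ form an algebraically closed
$\Gamma$-stable field.

\subsection{Equations of order one}

\begin{lem}\label{affine}
Let $\sigma f=af+b$ with $a\in\Theta^\times$ and $b\in\Theta$. If $f$ is
$q$-algebraic over $\Theta$, then $f\in\Theta$.
\end{lem}

\begin{proof}
Put $f_i=\tau^if$. Suppose first that $b=0$ and $f\ne0$. By Lemma
\ref{elem}(iii), some non-trivial Laurent monomial in the $f_i$ is algebraic
over $\Theta$. It lies in $\Theta$ by Corollary \ref{nofinite}. So the orbit
of $f$ spans a finite dimensional subspace of $(\KK^\times/\Theta^\times)_\Q$.
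By Corollary \ref{mult}(ii) a power of $f$ lies in $\Theta$, and then so does
$f$, again by Corollary \ref{nofinite}.

In general, let $n$ be minimal such that $f_0,\dots,f_n$ are algebraically
dependent. Their ideal of relations is generated by one polynomial $Q$. Extend
$\sigma$ to $\Theta[Y_0,\dots,Y_n]$ by $\sigma Y_i=\tau^i(a)Y_i+\tau^i(b)$.
Then $\sigma Q\in\Theta^\times Q$, and every partial derivative of $Q$, of any
order, has the same property. One of them has degree exactly one. Its value at
$(f_i)$ lies in $\Theta$, by the first case. So $1,f_0,\dots,f_n$ are linearly
dependent over $\Theta$, and Corollary \ref{linlin} applies.
\end{proof}

\subsection{The Galois group is solvable}
Let $F$ be as in Theorem \ref{main}, with $d=1$. Then $\sigma F_i=cR_i(F)$ for
some $c\in\KK^\times$. The space $M=\sum\Theta F_i$, with the operator
$c^{-1}\sigma$, is a $\sigma$-module over $\Theta$. Let $G$ be its difference
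Galois group \cite{vdPS}. After replacing $\sigma$ by a power, the
Picard--Vessiot ring is a domain, and $G/G^0$ corresponds to a finite Galois
extension of $\Theta$ to which $\sigma$ extends. The image of this extension
in $\KK$ is $\sigma$-stable. So $G$ is connected, by Corollary
\ref{nofinite}.

\begin{prop}
The group $G$ is solvable.
\end{prop}

\begin{proof}
Otherwise $G$ has a simple adjoint quotient $H$. The adjoint representation of
$H$ corresponds to an irreducible $\sigma$-module $M'$ of rank at least 3. Let
$M_i$ and $M_i'$ be the twists of $M$ and $M'$ by $\tau^i$. An isomorphism
$M'_i\simeq M'_{i+m}$ with $m>0$ would make $M'$ a $(p,q^m)$-difference
module. It would then be constant by Theorem \ref{structure}, hence reducible.
So the $M_i'$ are pairwise non-isomorphic. By the Goursat--Kolchin--Ribet
lemma, the Galois group $G_n$ of $M_0\oplus\dots\oplus M_{n-1}$ maps onto
$H^n$.

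Let $X_n$ be the Zariski closure over $\Theta$ of $(F,\dots,\tau^{n-1}F)$ in
$\prod\operatorname{Proj}\operatorname{Sym}M_i$. Its dimension is bounded
independently of $n$, and none of its projections lies in a hyperplane. It is
geometrically integral by Corollary \ref{nofinite}. Its multihomogeneous ideal
consists of $\sigma$-submodules. It therefore corresponds to a $G_n$-stable
complex variety $X_n'$, which a fundamental matrix identifies with $X_n$ over
the Picard--Vessiot ring. So $X_n'$ has the same properties.

An element of $G_n$ acting trivially on $X_n'$ acts by a scalar on each
factor, so it maps to $1$ in $H^n$. Hence a torus of dimension $n$ acts
faithfully on the irreducible variety $X_n'$. This forces $\dim X_n'\ge n$,
which is false for large $n$.
\end{proof}

By the Lie--Kolchin theorem, $M$ has a basis $e_0,e_1,\dots$ in which
$c^{-1}\sigma$ is triangular. The quotient $e_i/e_0$ then satisfies an
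equation $\sigma f=af+b$, where $a\in\Theta^\times$ and $b$ is a
$\Theta$-linear combination of the earlier quotients. By Lemma \ref{affine}
and induction all the quotients lie in $\Theta$. This proves Theorem
\ref{main} for $d=1$.

\section{Proof of the main theorem in higher degree}\label{s6}

From now on $d\ge2$, and $k$ is the algebraic closure of $\Theta$. It consists
of convergent Puiseux series. As an abstract field it is isomorphic to $\C$,
so results on complex varieties apply over $k$. By a \emph{function field} we
mean a finitely generated extension of $k$ in $\KK$.

A $\sigma$-stable function field is \emph{polarized} if it has a normal
projective model $X$, with an ample divisor $H$, on which $\sigma$ induces a
finite morphism $\varphi:X\to X$ such that $\varphi^*H\sim dH$. The morphism
$\varphi$ is semilinear; it amounts to a $k$-morphism $X\to X^\sigma$. Twisting
by $\sigma$ does not change intersection numbers, so $\deg\varphi=d^{\dim X}$.
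A finite $\sigma$-stable extension of a polarized field is polarized, as one
sees by normalizing $X$ in it.

\subsection{Rational connectedness}

\begin{prop}\label{RC}
The models of a polarized field are rationally connected.
\end{prop}

The first two steps of the proof adapt arguments of Nakayama and Zhang
\cite{NZ} to semilinear maps.

\begin{proof}
\emph{Step 1.} Let $X\dashrightarrow Y$ be the maximal rationally connected
fibration. Then $Y$ is not uniruled \cite{GHS}, and $\varphi$ induces a
dominant rational self-map $\psi$ of $Y$ \cite[IV.5]{Ko}. We show that $k(Y)$
is polarized.

Take $H$ very ample. Let $X_y$ be the closure of a general fibre, of dimension
$e$. Choose for $Y$ the normalization of the closure of this family in the
Chow variety of $X$. Let $Z\subset Y\times X$ be the total cycle. The ample
class of the Chow variety pulls back to
$H_Y=\mathrm{pr}_{Y*}(Z\cdot H^{e+1})$. Comparing degrees gives
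\[
\varphi_*X_y=d^eX_{\psi(y)}
\]
for general $y$. Both $y\mapsto\varphi_*X_y$ and $y\mapsto d^eX_y$ are finite
morphisms from $Y$ to a Chow variety. As $Y$ is normal, $\psi$ is a finite
morphism. The projection formula gives $d^e\psi^*H_Y\sim d^{e+1}H_Y$, so a
multiple of $H_Y$ polarizes $Y$.

Replacing $X$ by $Y$, we may suppose that $X$ is not uniruled and has
dimension $n>0$. We derive a contradiction.

\emph{Step 2.} If $\Delta$ is the ramification divisor of $\varphi$, then
\[
(d-1)K_X\cdot H^{n-1}+\Delta\cdot H^{n-1}=0 .
\]
The canonical class of a resolution of $X$ is pseudo-effective \cite{BDPP}. So
$\Delta=0$ and $K_X\cdot H^{n-1}=0$. If $n=1$, then $X$ has genus one. If
$n\ge2$, the positive part of the divisorial Zariski decomposition of this
canonical class is numerically trivial \cite[Lemma 2.2]{NZ}. By abundance in
numerical dimension zero \cite[V.4.9]{Na}, the class is $\Q$-linearly
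equivalent to an effective divisor, which must be exceptional. Thus $X$ has
canonical singularities and $K_X\sim_\Q0$.

Since $\varphi$ is \'etale in codimension one, the orbifold Chern number
$c=\hat c_2(X)\cdot H^{n-2}$ satisfies $d^{n-2}c=d^nc$, so it vanishes. By Lu
and Taji \cite[Theorem 1.2]{LT}, a klt variety with $K_X\equiv0$ and $c=0$ has
a finite covering by an abelian variety that is \'etale in codimension one.
There is a smallest such covering $B\to X$, and it is Galois
\cite[Lemma 2.12]{NZ}. The field $\sigma^{-1}k(B)$ gives another such
covering. So $k(B)$ is $\sigma$-stable, and we may suppose that $X=B$.

\emph{Step 3.} Choose the origin of $B$ so that $H$ is symmetric. Write
$\varphi=\alpha+b$, with $\alpha:B\to B^\sigma$ an isogeny. As $\varphi^*H$ is
symmetric, $b$ is torsion. So a non-zero multiple $y\in B(\KK)$ of the generic
point satisfies $\sigma y=\alpha(y)$.

Substitute $z=e^t$, with $t$ in a left half-plane. Then $(B,H)$ becomes a
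holomorphic family, with a period map $\Omega(t)$ into Siegel space. The
isogeny $\alpha$ multiplies the polarization by $d$. Hence
$\Omega(t+\log p)=g\,\Omega(t)$ for a fixed automorphism $g$ of Siegel space.
The Kobayashi length of $\Omega'(t)$ is thus periodic, with period $\log p$.
By the Schwarz lemma it tends to $0$ as $\operatorname{Re}t\to-\infty$. So
$\Omega$ is constant, $B$ comes from a complex abelian variety $B_0$, and
$\alpha\in\operatorname{End}B_0$.

Write $y=y_0+\exp w$, where $y_0\in B_0(\C)$ and $w$ is a vector of series of
positive order. Then $\sigma w=\alpha w$, so $w$ is a polynomial in $z$.
Embedding $B_0$ by theta functions, we get $y\in B_0(\Theta)$. The generic
point of $B$ is therefore $k$-rational, contradicting $n>0$.
\end{proof}

\subsection{There are no eigenunits}
Let $F$ be as in Theorem \ref{main}. Let $\Theta(\Gamma F)$ be the field
generated by all the $\gamma F$, and let $L$ be its algebraic closure. It has
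finite transcendence degree $n$ over $k$. For large $m$ it is algebraic over
\[
E_0=k(F,\tau F,\dots,\tau^mF).
\]
Each $\tau^iF$ solves a projective $p$-system of degree $d$. So $E_0$ is
polarized, by $\mathcal O(1,\dots,1)$ on the normalized Zariski closure of
$(F,\dots,\tau^mF)$. If $n=0$, Corollary \ref{nofinite} gives
$F\in\PP^N(\Theta)$. \emph{We assume $n>0$ and seek a contradiction.}

\begin{prop}\label{units}
If $u\in L^\times$ and $\sigma^mu\in k^\times u^{d^m}$ for some $m\ge1$, then
$u\in k$.
\end{prop}

\begin{proof}
The classes of such $u$ form a $\Gamma$-stable subspace
$W\subset L^\times/k^\times$, of dimension at most $n$ by Lemma
\ref{elem}(iii). Let $\widetilde W$ be its preimage in $L^\times_\Q$. The
group $G=\Gal(L/\Theta(\Gamma F))$ is normalized by $\Gamma$. So, for $u$ as
in the statement, the operator $d^{-m}\sigma^m$ permutes the finite $G$-orbit
of the class of $u$. Hence $G$ preserves $W$.

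Let $G_0\subset G$ be the subgroup fixing $k$. By Corollary \ref{nofinite},
$G/G_0=\Gal(k/\Theta)$. The kernel of the operator of averaging over $G_0$ on
$\widetilde W$ is $\Gamma$-stable and meets $k^\times_\Q$ trivially. It is
therefore finite dimensional. By Lemma \ref{elem}(ii) it lies in
$\EE_\Q\subset k^\times_\Q$, so it is zero.

Thus $G$ acts on $W$ through a finite quotient of $\Gal(k/\Theta)$. The
corresponding extension of $\Theta$ is $\sigma$-stable, so the action is
trivial. Averaging over $G$ now gives
\[
W\simeq\widetilde W^G/\Theta^\times_\Q\subset(\KK^\times/\Theta^\times)_\Q ,
\]
and $W=0$ by Corollary \ref{mult}(ii).
\end{proof}

\subsection{Tidy fields}
The group $\operatorname{Aut}(L/k)$ is totally disconnected and locally
compact. Its compact open subgroups are the groups $\Gal(L/E)$, where $E$ is a
function field over which $L$ is algebraic. The group $\Gamma$ acts on it by
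conjugation. We use the following theorem.

\begin{thm}[Willis {\cite[\S\S5--6]{Wi}}]
Let a finitely generated abelian group $\Gamma$ act by automorphisms on a
totally disconnected locally compact group. There exist a compact open
subgroup $U$, finitely many non-zero homomorphisms $\rho_i:\Gamma\to\Z$ and
integers $t_i\ge2$ such that, for all $\gamma\in\Gamma$,
\[
[U:U\cap\gamma(U)]=\prod_it_i^{\max(0,\rho_i(\gamma))},
\]
and no compact open subgroup gives a smaller index.
\end{thm}

Let $E$ be the fixed field of $U$. The index above is $[E\cdot\gamma E:E]$.
Since $E_0$ is $\sigma$-stable, minimality shows that $E$ is
$\sigma$-stable. So $\rho_i(\sigma)\le0$ for all $i$. Comparing $E$ and $E_0$
inside $EE_0$ gives $[E:\sigma E]=d^n>1$, so there is at least one $\rho_i$.

The rational cone in $\Gamma\otimes\mathbb R$ on which all $\rho_i\le0$ is
thus neither $0$ nor the whole plane. \emph{Fix $\gamma\ne1$ in $\Gamma$ on
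its boundary.} Then $\gamma E\subset E$ and, say, $\rho_1(\gamma)=0$. Call a
finite Galois extension $C/E$ a \emph{$\gamma$-covering} if
$C=E\cdot\gamma C$.

\begin{lem}\label{big}
There are $\gamma$-coverings of arbitrarily large degree.
\end{lem}

\begin{proof}
Let $E_\infty=\bigcup_a\gamma^{-a}E$, and choose $\eta\in\Gamma$ with
$\rho_1(\eta)$ large. For every $a$,
\[
[\gamma^{-a}E\cdot\eta E:\gamma^{-a}E]=[E\cdot\gamma^a\eta E:E]\ge
t_1^{\rho_1(\eta)} .
\]
So $E_\infty\cdot\eta E$ is a finite $\gamma$-stable extension of $E_\infty$
of at least this degree. Since $\gamma$ is an automorphism of $E_\infty$, it
maps the Galois closure $E_\infty(y)$ of this extension onto itself. For large
$a$, the field $(\gamma^{-a}E)(y)$ is Galois over $\gamma^{-a}E$, has the same
degree, and is also generated by $\gamma y$. Then $E(\gamma^ay)$ is a
$\gamma$-covering.
\end{proof}

Let $X$ be a smooth projective model of $E$. It is rationally connected,
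because $E$ lies in the polarized field $EE_0$. In particular
$\operatorname{Pic}X$ is finitely generated.

\begin{lem}\label{branch}
All the $\gamma$-coverings are unramified outside one divisor of $X$.
\end{lem}

\begin{proof}
For a divisorial place $v$ of $E$ put $g(v)=v\circ\gamma$. The map $g$ on
divisorial places is surjective with finite fibres. Let $C$ be a
$\gamma$-covering. The equality $C=E\cdot\gamma C$ shows that if $v$ ramifies
in $C$ then so does $g(v)$. The converse holds when $E/\gamma E$ is unramified
at $v$.

There is a finite set $Z$ of prime divisors of $X$ such that every other prime
divisor $v$ of $X$ has the following properties: $g(v)$ and all the members of
$g^{-1}(v)$ are divisors of $X$, and $E/\gamma E$ is unramified at $v$ and at
the members of $g^{-1}(v)$. A \emph{closed cycle} is a periodic orbit $O$ of
$g$, made of divisors of $X$ outside $Z$, with $g^{-1}(O)=O$.

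There are only finitely many closed cycles. The argument is that of Jouanolou
and Cantat \cite{Ca}. Take $r$ of them, and let $D_i$ be the sum of the
divisors in the $i$-th. Consider the $u\in E^\times$ with
$\dv u\in\sum\Z D_i$ that are units at $g(v)$ for every $v\in Z$. Modulo
$k^\times$ they form a group of rank at least
$r-\operatorname{rk}\operatorname{Pic}X-|Z|$. Each of them satisfies
$\dv\gamma u=\dv u$, so $\gamma u\in k^\times u$. By Lemma \ref{elem}(iii) the
rank is at most $n$, which bounds $r$.

Let $T$ be the finite set of divisors of $X$ that ramify in $C$, and let
$w\in T$. If the backward orbit of $w$ misses $Z$, it is contained in $T$.
Being finite, it is then a closed cycle.

Otherwise $w=g^m(v)$ with $v\in Z$ and $m$ minimal, and
$v,g(v),\dots,g^m(v)$ all lie in $T$. Let $I_v$ be the longest initial segment
of the forward orbit of $v$ that consists of divisors of $X$. It contains $w$
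and does not depend on $C$. It lies in $T$, so it is finite. The closed
cycles, together with those $I_v$, $v\in Z$, that are finite, give the
required divisor.
\end{proof}

\subsection{Conclusion of the proof}
The fundamental group of an open subset of $X$ is topologically finitely
generated. So by Lemma \ref{branch} there are finitely many
$\gamma$-coverings of degree at most $m$. Let $C_m$ be their compositum. If
$C$ is a $\gamma$-covering then so is $E\cdot\sigma C$, and its degree is no
larger. Hence $C_m$ is a $\sigma$-stable finite Galois extension of $E$. Its
degree tends to infinity with $m$, by Lemma \ref{big}.

The field $C_mE_0$ is polarized, so the models of $C_m$ are rationally
connected by Proposition \ref{RC}. By Prokhorov and Shramov
\cite[Theorem 1.8]{PS} and Birkar \cite[Theorem 1.1]{Bi}, a finite group of
birational transformations of a rationally connected $n$-fold has an abelian
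subgroup whose index is bounded in terms of $n$. Apply this to each
$\Gal(C_m/E)$. The fixed fields of the abelian subgroups have bounded degree
over $E$ and a common branch divisor. So there are finitely many of them, and
they lie in one $C_{m_0}$. Put
\[
E_1=C_{m_0}E_0,\qquad C_\infty=\bigcup_mC_mE_1 .
\]
Then $E_1$ is polarized, say by $(X_1,\varphi,H)$. The extension
$C_\infty/E_1$ is infinite, abelian and $\sigma$-stable, and it ramifies at
finitely many divisors of $X_1$.

Let $T$ be the set of divisors of $X_1$ whose inertia group is infinite. Since
$\sigma C_\infty\subset C_\infty$ and $E_1/\sigma E_1$ is finite, we have
$\varphi^{-1}(T)\subset T$. So $\varphi$ permutes $T$, and for some $a\ge1$
each $D\in T$ is its own preimage under $\varphi^a$. Intersecting with
$H^{n-1}$ gives $(\varphi^a)^*D=d^aD$. A unit $u$ on
$X^\circ=X_1\setminus\bigcup T$ thus satisfies $\sigma^au\in k^\times
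u^{d^a}$. By Proposition \ref{units}, \emph{every unit on $X^\circ$ is
constant.}

Let $e$ annihilate the inertia groups of all the divisors of $X^\circ$. The
divisor class group of $X^\circ$ is finitely generated, since $X_1$ is
rationally connected. Let $c$ annihilate its torsion. Consider a cyclic
subextension $E_1(u^{1/m})$ of $C_\infty$, of degree $m$. On $X^\circ$ we have
$e\dv u=mD$ for some divisor $D$, and $cD=\dv w$ for some $w\in E_1^\times$.
Hence $u^{ec}/w^m$ is constant, and $m\le ec$.

The abelian group $\Gal(C_\infty/E_1)$ therefore has finite exponent. It is
topologically finitely generated, so it is finite. This contradiction proves
Theorem \ref{main}. \qed

\section{A nonlinear analogue of the conjecture of Loxton and van der Poorten}
\label{s7}

\subsection{A characterization of the theta field}

\begin{thm}\label{char}
A series $f\in\KK$ lies in $\Theta$ if and only if there exist $s\ge1$ and
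fields $\C=L_0\subset L_1\subset\dots\subset L_m$, with $f\in L_m$, such that:
\begin{itemize}
\item[(i)] each $L_i$ is generated over $L_{i-1}$ by a solution of a
projective $p^s$-system over $L_{i-1}$;
\item[(ii)] every element of $L_m$ is $q$-algebraic over $\C$.
\end{itemize}
\end{thm}

\begin{proof}
Given such a chain, Theorem \ref{main} for $(p^s,q)$ shows inductively that
$L_i\subset\Theta$.

Conversely, let $f\in\Theta_A$. Replace $p$ and $q$ by powers, so that
$p^j,q^j\in\Z$ for all the weights. By Lemma \ref{weights}, $f$ is a rational
function of a power of $z$, of elements of $K_A$, and of finitely many $x$
satisfying
\[
\sigma x=ax^{p^j}\quad\text{or}\quad\sigma x=p^jx+a\qquad(a\in K_A).
\]
All the elements of $K_A$ that occur lie in one level. This level is generated
by the points $v_jz^j$ of the varieties $V_j/m\Lambda_j$. In a projectively
normal embedding by a symmetric line bundle, multiplication by $p^j$ is given
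by forms of degree $p^{2j}$ without common zero on the variety. This gives
(i). The resulting field lies in a $\Gamma$-stable field of finite
transcendence degree over $\C$, which gives (ii).
\end{proof}

\subsection{Algebraic independence}

\begin{cor}
Let $f\in\KK\setminus\Theta$ satisfy a non-trivial linear $p$-difference
equation over $\Theta$, or an equation $f(pz)=R(f(z))$ with $R\in\Theta(Y)$.
Then $f(z),f(qz),f(q^2z),\dots$ are algebraically independent over $\Theta$.
Moreover, $f$ is transcendental over the field of all series that are
$q$-algebraic over $\Theta$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $(1:f:\dots:\sigma^{r-1}f)$, where $r$ is the
order of the linear equation, or to $(1:f)$. The last assertion holds because
the $q$-algebraic series form an algebraically closed field.
\end{proof}

\begin{example}
Let $f=z+\cdots$ be the entire solution of $f(3z)=3f(z)+f(z)^2$. The
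polynomial $Y^2+3Y$ is not conjugate to $Y^2$ or to $Y^2-2$, so $f$ satisfies
no algebraic differential equation, by Ritt \cite{Ri2}. Every element of
$\Theta$ satisfies one. Hence $f(z),f(2z),f(4z),\dots$ are algebraically
independent over $\Theta$.
\end{example}

The polarization was used throughout section \ref{s6}. Our proof does not
cover implicit $p$-equations, or maps with points of indeterminacy such as
H\'enon maps and discrete Painlev\'e equations.

\begin{problem}\label{prob}
Is every series that is both $p$-algebraic and $q$-algebraic over $\C$
algebraic over $\Theta$?
\end{problem}

\end{document}
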